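# SMOOTH $n$-FOLDS IN $\mathbf P^{2n}$ WHICH MAP ONTO ABELIAN FOURFOLDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A smooth irregular $n$-fold cannot lie in a projective space of dimension less than $2n$. The classical examples in $\mathbf P^{2n}$ come from elliptic curves and abelian surfaces, and theorems of Van de Ven and of Ciliberto and Hulek show that these constructions stop at dimension two. We prove that for every $n\ge5$ there is a smooth $n$-dimensional scroll in $\mathbf P^{2n}$ whose Albanese map is a surjection onto an abelian fourfold. In $\mathbf P^8$ we find a smooth fourfold of degree $180$, irregularity at least $4$ and Albanese dimension $3$. These varieties belong to a three-parameter series, in which the linear spaces of the scroll are the fibres, at a fixed point, of subbundles of one vector bundle on an abelian surface.

## 0. Introduction.

Two smooth irregular surfaces in $\mathbf P^4$ are classical: the elliptic scroll of degree $5$ and the abelian surface of degree $10$ (see [HM]). They lie at the limit allowed by Barth's theorem [Ba], which says that a smooth $n$-fold in $\mathbf P^N$ is regular if $N<2n$. It is natural to ask how large an abelian variety can be reached from a smooth $n$-fold in $\mathbf P^{2n}$.

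The known results point to dimension two. Van de Ven [VdV] proved that an abelian $n$-fold embeds in $\mathbf P^{2n}$ only if $n\le2$. Ciliberto and Hulek [CH1] found a smooth scroll over an abelian surface in $\mathbf P^6$. In [CH2] they studied all *abelian scrolls*, which are swept out by the spans of the cosets of a finite subgroup of an embedded abelian variety. They showed that a smooth $n$-dimensional one in $\mathbf P^{2n}$ has irregularity $q\le2$. They also posed two problems: to decide whether the cyclic scrolls over abelian surfaces are smooth for all $n$, and to find any smooth $n$-fold in $\mathbf P^{2n}$ with $n\ge2$ and $q\ge3$.

We solve the second problem for every $n\ge4$, in the stronger form in which the irregularity is replaced by the *Albanese dimension*, i.e. the dimension of the image of the Albanese map. Our main result is theorem (3.2):

*For every $n\ge5$ there is a smooth $n$-dimensional scroll of lines in $\mathbf P^{2n}$ whose Albanese map is a surjection onto an abelian fourfold. For $n=4$ there is a smooth scroll of lines with $q\ge4$ and Albanese dimension $3$.*

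So the bound of [CH2] fails for arbitrary scrolls. Our scrolls have degree $4(2n+1)\binom{n+1}4$, and each gives rise to infinitely many families of examples of general type. We know of no earlier example of Albanese dimension greater than two. Whether four can be exceeded is left open.

The construction starts from a stable bundle $F$ of rank $2n+1$ and discriminant zero on an abelian surface $A$. We take all subbundles $G\subset F$ with a suitable Chern character, and form the union of the spaces $\mathbf P(G_o)\subset\mathbf P(F_o)=\mathbf P^{2n}$, where $o$ is the origin of $A$. If two of these spaces met, the sheaf $F/(G\oplus G')$ would be singular at $o$, and its double dual would violate Bogomolov's inequality. The subbundles move in a moduli space whose Albanese variety is $A\times\hat A$, and this is the source of the abelian fourfold.

Proving an embedding by excluding an auxiliary sheaf is the method of Reider [R]. Close to our use of it are Yoshioka [Y2, §3.1], Voisin [V] and Oprea [O]. Mukai's scrolls over K3 surfaces in $\mathbf P^{2n-1}$ (see [Fj]) are a related series of regular varieties. Lemma (1.2) is a case of a lemma of Yoshioka [Y1, lemma 2.1]; see also Markman [Ma]. The new point is to apply these tools to a Quot scheme, whose dimension turns out to be exactly the one needed for $\mathbf P^{2n}$.

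In §1 we choose the bundles and prove the key proposition (1.3). In §2 we construct the scrolls and show that they are embedded. Their Albanese map is studied in §3, and the degree of the scrolls of lines is computed in §4. In §5 we add an answer to the first problem of [CH2].

## 1. Some stable bundles on abelian surfaces.

We work over $\mathbf C$, and $\mathbf P(V)$ is the space of lines in $V$. Let $A$ be an abelian surface with $NS(A)=\mathbf ZL$, where $L$ is ample and $L^2=2e$. Such surfaces exist for every $e\ge1$. We put $\hat A=Pic^0(A)$.

We write $ch(E)=(k,l,s)\in\mathbf Z^3$ if the sheaf $E$ has rank $k$, $c_1(E)=lL$ and $ch_2(E)=s$. The Mukai pairing is
$$\langle(k,l,s),(k',l',s')\rangle=2ell'-ks'-k's .$$
By Riemann–Roch, $\chi(E,E')=-\langle ch(E),ch(E')\rangle$. By Serre duality, $Ext^i(E,E')$ is dual to $Ext^{2-i}(E',E)$.

*Stable* will mean torsion free and slope stable. We use two known results.

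**(B)** A stable sheaf satisfies $ch(E)^2\ge0$. This is Bogomolov's inequality [HL, theorem 3.4.1].

**(M)** Let $w=(k,l,s)$ with $k>0$, $\gcd(k,l)=1$ and $w^2\ge0$. The moduli space $M(w)$ of stable sheaves of class $w$ is a non-empty, irreducible, smooth projective symplectic variety of dimension $w^2+2$. If $w^2=0$, it is an abelian surface. If $w^2\ge2$, its Albanese map is a surjection $M(w)\to A\times\hat A$, which is an isomorphism when $w^2=2$. See [Mu1], [Mu3] and [Y2, introduction and theorem 0.1].

**Lemma 1.1** *A stable sheaf $E$ with $ch(E)^2<2\,rk(E)$ is locally free.*

*Proof.* Let $\ell$ be the length of $E^{\vee\vee}/E$. The bundle $E^{\vee\vee}$ is stable, and
$$ch(E^{\vee\vee})^2=ch(E)^2-2\ell\cdot rk(E).$$
By (B) we have $\ell=0$. $\diamondsuit$

Fix coprime integers $b>0$ and $\beta$. For $ch(E)=(k,l,s)$ set
$$\delta(E)=bl-\beta k .$$
This integer is additive in exact sequences, and stability can be tested with $\delta/rk$ in place of the slope. A torsion sheaf has $\delta\ge0$, with equality exactly when its support is finite. We also have:

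$(*)$ *A torsion free sheaf $E$ with $\delta(E)=1$ is stable if and only if every subsheaf of smaller rank has $\delta\le0$.*

**Lemma 1.2** *Let $G$ be a stable vector bundle of rank $b$ with $\delta(G)=0$, and let $E$ be a stable sheaf with $\delta(E)=1$. Then:*

*(i) if $rk(E)>b$, every non-zero map $G\to E$ is injective and has stable cokernel;*

*(ii) in every non-split extension $0\to G\to W\to E\to0$ the sheaf $W$ is stable.*

*Proof.* (i) If the map had a kernel, its image would be a torsion free quotient of $G$ of smaller positive rank. It would have $\delta>0$, against $(*)$. So $G\subset E$.

Let $G'$ be the saturation of $G$ in $E$. By $(*)$ we have $\delta(G')\le0$, so $G'/G$ has finite support. Since $G$ is locally free, $G'=G$. Thus $E/G$ is torsion free, with $\delta=1$. A subsheaf of $E/G$ of smaller rank has the same $\delta$ as its preimage in $E$, and this is at most $0$. So $E/G$ is stable by $(*)$.

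(ii) Suppose $K\subset W$ has smaller rank and $\delta(K)\ge1$, and let $K'$ be its image in $E$. We have $\delta(K\cap G)\le0$ and $\delta(K')\le1$, so both are equalities. By $(*)$, $K'$ has full rank in $E$, and hence $E/K'$ has finite support. Then $K\cap G$ has rank less than $b$ and $\delta=0$, so it is zero.

Therefore the extension splits over $K'$. But $Ext^1(E/K',G)=0$, because $G$ is locally free. So the restriction $Ext^1(E,G)\to Ext^1(K',G)$ is injective, a contradiction. $\diamondsuit$

We now fix the numerical data, which remain in force until the end of §4. Let $a,b,m$ be integers with
$$a\ge0,\qquad b>m\ge0,\qquad(a,m)\ne(0,0).$$
Put
$$n=a+b+2m,\qquad r=2n+1,\qquad e=r(ab+mr),$$
and assume that $\gcd(b,r)=1$. We take $A$ as above with this value of $e$. Choose integers $\beta,c$ with $bc-r\beta=1$, and set
$$u=\Big(b,\ \beta,\ \frac{e\beta^2-m}b\Big),\qquad v=\Big(r,\ c,\ \frac{ec^2}r\Big).$$
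These vectors are integral, since $r$ divides $e$ and $e\beta^2\equiv m(r\beta)^2\equiv m$ modulo $b$. We have $\delta(u)=0$ and $\delta(v)=1$, and
$$u^2=2m,\qquad v^2=0,\qquad\langle u,v\rangle=-\frac{e(bc-r\beta)^2}{br}+\frac{mr}b=-a.\tag1$$
In particular $(v-u)^2=2a+2m$. By lemma (1.1), all stable sheaves of class $u$, $v$ or $v-u$ are vector bundles.

**Proposition 1.3** *Let $G$ and $Q$ be stable, of classes $u$ and $v-u$. Then every non-zero map $G\to Q$ is injective on the fibre at every point of $A$.*

*Proof.* The rank $r-b$ of $Q$ exceeds $b$. By lemma (1.2, i) the map is injective, and its cokernel $R$ is stable of class $v-2u$. From (1) we get
$$rk(R)=2a+4m+1,\qquad ch(R)^2=4a+8m=2\,rk(R)-2 .$$
By lemma (1.1), $R$ is locally free. So $G$ is a subbundle of $Q$. $\diamondsuit$

**Proposition 1.4** *Let $G$ and $Q$ be stable, of classes $u$ and $v-u$. Then*
$$\dim Hom(G,Q)\le a+2m+1.$$

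*Proof.* By stability $Ext^2(G,Q)=Hom(Q,G)^*=0$, and by (1) we have $\chi(G,Q)=a+2m$. So it suffices to show that $Ext^1(Q,G)$ has dimension at most one.

If not, a line in $\mathbf P(Ext^1(Q,G))$ carries a family of non-split extensions
$$0\to G\boxtimes\mathcal O(1)\to\mathcal W\to Q\boxtimes\mathcal O\to0$$
on $A\times\mathbf P^1$. By lemma (1.2, ii) its members are stable of class $v$. Since $M(v)$ is an abelian surface, they are all isomorphic to one bundle $W$. As $W$ is simple, $\mathcal W\simeq W\boxtimes\mathcal O(j)$ for some integer $j$. Comparing degrees on $\{o\}\times\mathbf P^1$ gives $b=jr$. This is impossible, because $0<b<r$. $\diamondsuit$

## 2. Some scrolls over Quot schemes.

Fix $F\in M(v)$. Let $B$ be the Quot scheme of quotients of $F$ of class $v-u$. It is projective, and we regard its points as the subsheaves $G\subset F$ of class $u$.

Every such $G$ is stable. Indeed, a subsheaf of $G$ of smaller positive rank has $\delta\le0$ by $(*)$, and $\delta=0$ would force its rank to be divisible by $b$. Hence $G$ is a vector bundle. By lemma (1.2, i) the quotient $F/G$ is stable, so it is a vector bundle too.

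It follows that the universal subsheaf $\mathcal G$ is a subbundle of $F\boxtimes\mathcal O_B$, and that there is a morphism
$$\psi:B\to M(u).$$
Since stable bundles are simple, $\mathbf P(Hom(G,F))$ maps bijectively onto the fibre of $\psi$ over $G$.

We need a local description of $\psi$. For every $G\in M(u)$ we have
$$Ext^2(G,F)=Hom(F,G)^*=0,\qquad\chi(G,F)=a .$$
Every point of $M(u)$ has an étale neighbourhood $U$ which carries a universal family $\mathcal U$. By cohomology and base change, after shrinking $U$ there is a matrix
$$\Phi:\mathcal O_U^{\,j+a}\to\mathcal O_U^{\,j}\tag2$$
whose kernel, after any base change, is the module of homomorphisms from $\mathcal U$ to $F$.

**Proposition 2.1** *The scheme $B$ is non-empty and smooth, of pure dimension $a+2m+1$.*

*Proof.* Suppose $B$ is empty, and take $G\in M(u)$. By lemma (1.2, i) we have $Hom(G\otimes\alpha,F)=0$ for all $\alpha\in\hat A$. Since $Ext^2$ vanishes and $\chi=a\ge0$, the groups $Ext^1(G\otimes\alpha,F)$ vanish as well. So the Fourier–Mukai transform of $G^\vee\otimes F$ is zero. This is absurd, since the transform is an equivalence [Mu2].

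Now let $G\subset F$ be a point of $B$. The tangent space there is $Hom(G,F/G)$, which has dimension at most $a+2m+1$ by proposition (1.4).

Take $U$ and $\Phi$ as in (2), around $\psi(G)$. Let $Z\subset U\times\mathbf P^{j+a-1}$ be the scheme of lines killed by $\Phi$. It is defined by $j$ equations, so at each point its dimension is at least
$$(2m+2)+(j+a-1)-j=a+2m+1 .$$
The scheme $Z$ carries a family of non-zero, hence injective, maps to $F$. This defines a morphism $Z\to B$ with finite fibres, whose image contains the given point. So $B$ has dimension at least $a+2m+1$ at this point, and is therefore smooth there. $\diamondsuit$

Let $\mathcal G_o$ be the restriction of $\mathcal G$ to $\{o\}\times B$. It is a subbundle of rank $b$ of the trivial bundle with fibre $F_o$. Set
$$X=X(a,b,m)=\mathbf P(\mathcal G_o).$$
This is a smooth projective scheme of pure dimension $(a+2m+1)+(b-1)=n$. It comes with a morphism
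$$\phi:X\to\mathbf P(F_o)=\mathbf P^{2n},$$
which embeds each fibre of $X\to B$ as a linear space.

**Theorem 2.2** *The map $\phi$ is an embedding, and $X$ is irreducible.*

*Proof.* Let $G$ and $G'$ be distinct points of $B$. They have the same Chern character, so $G'$ is not contained in $G$. Hence the map $G'\to F/G$ is non-zero. By proposition (1.3) it is injective at $o$, that is, $G_o\cap G'_o=0$. So $\phi$ is injective.

Next let $t$ be a tangent vector to $X$ at a point $(G,[g])$, where $0\ne g\in G_o$, and suppose $d\phi(t)=0$. Put $Q=F/G$, and let $\tau\in Hom(G,Q)$ be the image of $t$ in the tangent space to $B$.

The map $G\mapsto G_o$ from $B$ to the Grassmannian has differential $\tau\mapsto\tau_o\in Hom(G_o,Q_o)$. Therefore $d\phi(t)\in Hom(\mathbf Cg,F_o/\mathbf Cg)$, followed by the projection to $Q_o$, sends $g$ to $\tau_o(g)$. So $\tau_o(g)=0$, and proposition (1.3) gives $\tau=0$. Then $t$ is tangent to a fibre of $X\to B$, whence $t=0$.

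Thus $\phi$ is an embedding. Any two $n$-dimensional subvarieties of $\mathbf P^{2n}$ meet, so the smooth scheme $X$ has only one component. $\diamondsuit$

## 3. The Albanese map.

**Proposition 3.1** *Let $X=X(a,b,m)$. One has:*

*(i) if $a\ge1$ and $m=0$, the Albanese map of $X$ is a surjection onto the abelian surface $M(u)$;*

*(ii) if $a\ge1$ and $m\ge1$, the Albanese map of $X$ is a surjection onto $A\times\hat A$;*

*(iii) if $a=0$ and $m=1$, then $q(X)\ge4$ and $X$ has Albanese dimension $3$.*

*Proof.* Since $X$ is a projective bundle over $B$, we may replace $X$ by $B$, which is irreducible by theorem (2.2).

Let $a\ge1$. Then $Hom(G,F)\ne0$ for every $G\in M(u)$, so $\psi$ is surjective. Its fibres are images of projective spaces. They are therefore connected, and contracted by every morphism to an abelian variety. As $M(u)$ is smooth, we have $\psi_*\mathcal O_B=\mathcal O_{M(u)}$, so every such morphism factors through $\psi$. Hence $B$ and $M(u)$ have the same Albanese variety, and (i) and (ii) follow from (M).

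In case (iii), $B$ is a threefold and $M(u)\simeq A\times\hat A$. The matrix (2) is square, so $D=\psi(B)$ is locally the zero set of a determinant. Since $D$ is non-empty, it has dimension $3$.

The surface $A$ is simple, because $NS(A)\simeq\mathbf Z$. So every abelian subvariety of $A\times\hat A$ has even dimension, and $D$ lies in no translate of a proper one. Thus $Alb(B)\to A\times\hat A$ is surjective, and the Albanese image of $B$ has dimension $3$. $\diamondsuit$

**Theorem 3.2** *For every $n\ge4$ there is a smooth irreducible variety $X_n\subset\mathbf P^{2n}$ of dimension $n$, which is a $\mathbf P^1$-bundle with fibres embedded as lines, such that:*

*(i) if $n\ge5$, then $q(X_n)=4$ and the Albanese map of $X_n$ is surjective;*

*(ii) $q(X_4)\ge4$, and $X_4$ has Albanese dimension $3$.*

*Proof.* Take $X_n=X(n-4,2,1)$. The condition $\gcd(b,r)=1$ holds because $r$ is odd. Now apply theorem (2.2) and proposition (3.1). $\diamondsuit$

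**Corollary 3.3** *For every $n\ge5$ there are smooth $n$-folds in $\mathbf P^{2n}$, of arbitrarily large degree and with ample canonical bundle, which map onto an abelian fourfold. For $n=4$ there are such varieties with $q\ge4$ and Albanese dimension at least $3$.*

*Proof.* Let $f:\mathbf P^{2n}\to\mathbf P^{2n}$ raise the coordinates to the $k$-th power, $k\ge3$, and move $X_n$ by a general projectivity. By Kleiman's theorem [K], $Y=f^{-1}(X_n)$ is smooth of pure dimension $n$, and hence irreducible. It maps onto $X_n$ and has degree $k^n\deg(X_n)$.

Let $N$ be the normal bundle of $X_n$. Then
$$\omega_Y\simeq f^*\det(N(-1))\otimes\mathcal O_Y(kn-2n-1).$$
This is ample, since $N(-1)$ is globally generated. $\diamondsuit$

**Remarks 3.4** (i) The variety $X(1,1,0)$ is an abelian surface in $\mathbf P^4$. The variety $X(1,2,0)$ is a scroll of lines over an abelian surface in $\mathbf P^6$, as in [CH1].

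(ii) Suppose $a>m$. Then $(u+v)^2<0$, so $Ext^1(F,G)=0$ for all $G\in M(u)$, by lemma (1.2, ii) and (B). The fibres of $X\to M(u)$ are then copies of $\mathbf P^{a-1}\times\mathbf P^{b-1}$. For instance, $X_6\subset\mathbf P^{12}$ is fibred in smooth quadric surfaces over an abelian fourfold.

(iii) Every $m$ occurs, since $b$ can be taken to be a power of $2$. So smooth $n$-folds in $\mathbf P^{2n}$ map onto holomorphic symplectic manifolds of arbitrarily large dimension $2m+2$.

## 4. The case $b=2$, $m=1$.

Here $a=n-4$ and $e=r(4n-7)$, and we take $\beta=1$, $c=n+1$.

**Proposition 4.1** *The scroll $X_n$ has degree $4(2n+1)\binom{n+1}4$. In particular $X_4$, $X_5$ and $X_6$ have degrees $180$, $660$ and $1820$.*

*Proof.* Fix $G\in M=M(u)$. Since $u^2=2$, the map $(x,\alpha)\mapsto t_x^*G\otimes\alpha$ is an isomorphism $A\times\hat A\to M$ (see [Y2, §4.1]). This gives a universal family $\mathcal U$ on $A\times M$.

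Let $\mathcal A$ be the derived direct image of $\mathcal U^\vee\otimes F$ on $M$, represented by a map of vector bundles $\mathcal A^0\to\mathcal A^1$. The scheme of lines in $\mathcal A^0$ killed by this map represents the same functor as $B$, and it has the expected dimension. So its tautological class $\xi$ satisfies
$$\psi_*\xi^{a-1+i}=(c(\mathcal A)^{-1})_i .$$

Let $\omega$ and $\hat\omega$ be the point classes of $A$ and $\hat A$, let $P$ be the Poincaré class, and put $\lambda=L/2r$. We have
$$ch(G)=(2-\omega/2)\exp(L/2),\qquad ch(F)=r\exp(cL/r).$$
For a point $(z;x,\alpha)$ of $A\times M$ we use $y=z+x$ as first coordinate. Then
$$ch(\mathcal U^\vee\otimes F)=r\,(2-\omega_y/2)\exp\big(\lambda_y+P(y,\alpha')+\kappa\big).$$
Here $\kappa\in H^2(M,\mathbf Q)$, and $\alpha'$ is $-\alpha$ plus a rational linear function of $x$. The substitution $(x,\alpha)\mapsto(x,\alpha')$ has determinant one, so we may compute intersection numbers in the coordinates $(x,\alpha')$.

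Integration over $y$ sends $LP^2/2$ to $-\hat L$, where $\hat L^2=2e\hat\omega$, and it sends $P^4/24$ to $\hat\omega$. So Grothendieck–Riemann–Roch gives
$$ch(\mathcal A)\exp(-\kappa)=a-\hat L+2r\hat\omega.$$
Putting $h=\xi+\kappa$, we obtain
$$\psi_*h^{a-1}=1\quad(\text{if }a\ge1),\qquad\psi_*h^a=\hat L,\qquad\psi_*h^{a+1}=(e+2r)\hat\omega,$$
and the other powers of $h$ push forward to zero.

The locus $z=o$ is given by $y=x$, and $F$ is trivial along it. Hence
$$\nu:=\tfrac12c_1(\mathcal G_o^\vee)=\lambda+P+h,$$
where now $\lambda=\lambda_x$ and $P=P(x,\alpha')$. On $B$ we have
$$\lambda^2h^{a+1}=\tfrac12(4n-7)(4n-5),\qquad\lambda P^2h^a=-2(4n-7),\qquad P^4h^{a-1}=24,$$
the last only when $a\ge1$. These monomials occur in $\nu^{n-1}$ with coefficients $\binom{n-1}2$, $3\binom{n-1}3$ and $\binom{n-1}4$, and no others contribute. Writing $\omega=\omega_x$, we find
$$\nu^{n-1}=\tfrac14(n-1)(n-2)(4n^2-1),\qquad\nu^{n-3}\omega=(2n+1)(4n-5).$$

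Write the hyperplane class of $X_n$ as $H=\nu+\zeta$. Then $\zeta$ has degree one on the lines, and $\zeta^2=-\omega/2$, because $4c_2(G)-c_1(G)^2=2$. Therefore
$$H^n=n\,\nu^{n-1}-\tfrac12\binom n3\nu^{n-3}\omega=4(2n+1)\binom{n+1}4.\qquad\diamondsuit$$

**Remark 4.2** The double point formula gives an independent check on theorem (2.2). For $n=4$ the formulas above show that, numerically, $c(T_X)=(1+2\zeta)(1-\hat L)$ and $\hat L^2=\zeta^4=0$. They also give
$$(H^4,\,H^3\zeta,\,H^2\zeta^2,\,H\zeta^3)=(180,\,-54,\,-99,\,-99/2),$$
$$\hat L\cdot(H^3,\,H^2\zeta,\,H\zeta^2,\,\zeta^3)=(162,\,0,\,-81,\,-81).$$
The term of degree four in $(1+H)^9/c(T_X)$ is then $21060+11340=180^2$, as it must be for a smooth fourfold of degree $180$ in $\mathbf P^8$.

## 5. The case of cyclic scrolls.

We turn to the first problem of [CH2]. Let $n\ge2$, and let $\mathcal L$ be an ample line bundle of type $(1,2n+1)$ on an abelian surface $S$ with $NS(S)\simeq\mathbf Z$. Let $K(\mathcal L)$ be the group of translations which fix $\mathcal L$.

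Let $\Gamma\subset S$ be a cyclic subgroup of order $k=n-1$, let $\pi:S\to A=S/\Gamma$ be the quotient map, and put $E=\pi_*\mathcal L$. The tautological bundle of the $n$-fold $\mathbf P(E^\vee)$ has $2n+1$ independent sections. The image of the corresponding map is the cyclic scroll of [CH2].

**Theorem 5.1** *The tautological bundle embeds $\mathbf P(E^\vee)$ in $\mathbf P^{2n}$ if and only if $\Gamma\cap K(\mathcal L)=0$. This condition holds automatically unless $n\equiv1$ modulo $3$.*

*Proof.* The order of $\Gamma\cap K(\mathcal L)$ divides $n-1$ and $2n+1$, so it is $1$ or $3$. This gives the last assertion.

Suppose the order is $3$. A cyclic subgroup of $K(\mathcal L)$ is isotropic, so $\mathcal L$ descends to the quotient by it. Hence $E$ has a direct summand $E'$ of rank $k/3$ with $h^0(E')=2k/3+1$. An embedding of $\mathbf P(E^\vee)$ would embed the irregular variety $\mathbf P(E'^\vee)$, of dimension $k/3+1$, in $\mathbf P^{2k/3}$. This contradicts Barth's theorem.

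Now suppose $\Gamma\cap K(\mathcal L)=0$. The bundle $\pi^*E$ is a sum of $k$ translates of $\mathcal L$. So $E$ is slope semistable, $\pi^*c_1(E)=k\,c_1(\mathcal L)$, and
$$c_1(E)^2=2k(2k+3),\qquad ch_2(E)=2k+3 .$$

We claim that $c_1(E)$ generates $NS(A)$. Write $S=\mathbf C^2/\Lambda$, let $\eta$ be the alternating form of $\mathcal L$, and let $\rho\in\mathbf C^2$ represent a generator of $\Gamma$. Then $c_1(E)$ is the form $k\eta$ on $\Lambda+\mathbf Z\rho$. Suppose a prime $p$ divides it. Then $p$ divides $k$, since $\eta$ is primitive on $\Lambda$, and $\eta((k/p)\rho,\Lambda)\subset\mathbf Z$. So $(k/p)\rho$ gives a non-zero point of $\Gamma\cap K(\mathcal L)$. This proves the claim, and it follows that $E$ is stable.

The remaining step is the argument of [V] and [O]. Let $Z\subset\mathbf P(E^\vee)$ be a subscheme of length two. The bundle $E$ surjects onto the direct image of $\mathcal O_Z(1)$, and the kernel $K$ is stable. It is enough to show that $H^1(K)=0$.

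If not, Serre duality gives a non-split extension $0\to\mathcal O_A\to W\to K\to0$. By lemma (1.2, ii), applied with $(b,\beta)=(1,0)$, the sheaf $W$ is stable. But
$$ch(W)^2=2k(2k+3)-2(k+1)(2k+1)=-2,$$
which contradicts (B). $\diamondsuit$

For $n=3$ this recovers [CH1, theorem 4.1].
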